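\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}_{n,\beta}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{examples}{Examples}

\begin{document}
\title[Local fluctuations of the $\beta$-Plancherel measures]{Pointwise and mesoscopic fluctuations of the Gelfand and $\beta$-Plancherel measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a partition $\lambda$ of size $n$ be drawn with probability proportional to $(\dim\lambda)^\beta$. For $\beta=2$ (Kerov) and $\beta=1$ (M\'eliot), the deviation of the diagram from its limit shape is asymptotically gaussian after integration against a fixed test function. We describe, for every $\beta>0$, the fluctuations below this scale, down to a single point. Near almost every point of the bulk, the centered diagram converges on mesoscopic scales to a log-correlated gaussian field, and its value at the point is asymptotically normal with variance $\frac{2}{\beta\pi^2}\log n$. The words ``almost every'' cannot be removed: for large $\beta$, the central limit theorem holds at the center of the diagram with exactly half of this variance. The proofs use correlation inequalities and the translations of the square lattice in place of character formulas.
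\end{abstract}
\maketitle

\section{Powers of the dimension and associated ensembles of random partitions}

\subsection{The $\beta$-Plancherel measures}
The irreducible representation of $\mathfrak S_n$ labelled by $\lambda$ has dimension $n!/H_\lambda$, where $H_\lambda$ is the product of the hook lengths. For $\beta>0$, the \textbf{$\beta$-Plancherel measure} of Baik and Rains (\cite{BR01}) is
$$\Pb[\lambda]=\frac{(\dim\lambda)^\beta}{\sum_{|\mu|=n}(\dim\mu)^\beta}.$$
It is the Plancherel measure for $\beta=2$, and the \textbf{Gelfand measure} for $\beta=1$. We use the same symbol for a probability measure and its expectation. In rotated position, the boundary of a diagram is a function $x\mapsto\lambda(x)$ with slopes $\pm1$, and for $x\in\Z$, $h(x)=(\lambda(x)-|x|)/2$ counts the boxes of content $x$. For every $\beta$, the function $\lambda(s\sqrt n)/\sqrt n$ converges in probability to the curve
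$$\Omega(s)=\tfrac2\pi\big(s\arcsin\tfrac s2+\sqrt{4-s^2}\big)\quad(|s|\le2),\qquad \Omega(s)=|s|\quad(|s|\ge2)$$
of \cite{LS77,KV77}; see \cite{HX26a}. On $[-2,2]$ one has $\Omega'=1-2\rho$, where $\rho(s)=\frac1\pi\arccos\frac s2$ is the density of descending steps.

\subsection{Known second order asymptotics}
The closest earlier results are the following.
\begin{enumerate}
\item \textbf{Plancherel measures}. The deviation $\lambda(s\sqrt n)-\sqrt n\,\Omega(s)$ converges to Kerov's generalized gaussian process (\cite{Ker93,IO02}), whose covariance has the singularity $-\frac2{\pi^2}\log|s-s'|$. By determinantal methods, Bogachev and Su (\cite{BS06}) proved a pointwise central limit theorem with variance $\pi^{-2}\log n$ at every $s\in(-2,2)$.
\item \textbf{Gelfand measures}. The main theorem of M\'eliot's paper \cite{Mel10} states that for $\beta=1$, the deviation converges in the sense of distributions to $\sqrt2$ times Kerov's process, plus a deterministic function. Han and Xiong (\cite{HX26b}) gave another proof and an extension to skew shapes. These results concern fixed test functions. M\'eliot suggested the factor $\sqrt{2/\beta}$ for general $\beta$.
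\item \textbf{Jack measures and discrete $\beta$-ensembles}. Gaussian fluctuations are known for these deformations (\cite{DF16,BGG17,BGG26}). The proofs rest on exact identities, which are not known for a pure power of the dimension.
\item \textbf{Discrete gaussian chains}. The integer-valued chain with inverse square couplings is localized at low temperature (\cite{FZ91}), and has a gaussian scaling limit at high temperature (\cite{Gar23}).
\end{enumerate}

\subsection{Local fluctuations and the arithmetic of the slope}
Our purpose is to localize M\'eliot's theorem, and to do so for all $\beta$. We call $s\in(-2,2)$ \textbf{diophantine} if $\dist(q\rho(s),\Z)\ge cq^{-\nu}$ for some $c,\nu>0$ and all integers $q\ge1$; almost every $s$ is diophantine. Set $\widetilde\lambda(x)=\lambda(x)-\Pb[\lambda(x)]$. We shall prove that, in law,
$$\frac{\widetilde\lambda(s\sqrt n)}{\sqrt{\log n}}\longrightarrow
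\begin{cases}\mathcal N\big(0,\frac{2}{\beta\pi^2}\big)&\text{if $s$ is diophantine and $\beta>0$ (Theorem \ref{point})},\\[1mm]
\mathcal N\big(0,\frac{1}{\beta\pi^2}\big)&\text{if $s=0$ and $\beta$ is large (Theorem \ref{center})}.\end{cases}$$
Theorem \ref{point} also gives the joint laws, and Theorem \ref{meso} treats all scales between $\log^Cn$ and $\sqrt n/\log^Cn$.

The mechanism is the following. Where the slope is irrational, a translation of the lattice almost parallel to $\Omega$ raises the diagram by a very small amount, so it can replace a continuous symmetry. This way of using irrational slopes is familiar from Aubry--Mather theory and from \cite{She05}. We combine it with a gaussian decomposition of the interaction and a convexity argument, in the manner of \cite{BB19,BD24}.

\section{The energy of a Young diagram and two a priori estimates}

We fix $\beta>0$ and work first with the measure $\Q[\lambda]\propto(N^{|\lambda|}/H_\lambda)^\beta$ on all partitions, where $N$ is a large real number. Conditioned on $|\lambda|=n$, it is $\Pb$. Throughout,
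$$B=(\log N)^7,\qquad M=B^{200},\qquad \Omega_N(x)=N\Omega(x/N).$$
An event holds \textbf{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-k})$ for every $k$. The constants $c,C>0$ may depend on $\beta$ and on the constants in the hypotheses. The \textbf{bulk} is a region $|x|\le(2-c)N$. We write $\nabla$ and $\Delta$ for the first and second differences on $\Z$.

A \textbf{path} is a function $\omega:\Z\to\Z$ with steps $\pm1$ and $\omega(0)$ even. We identify it with its deviation $u=(\omega-\Omega_N)/2$. For $f\in\ell^1(\Z)$ and an event $F$, we denote by $\Q_f^F$ the probability measure proportional to $\mathbf 1_F\,e^{\scal fu}\,\Q$, and we omit trivial indices.

\subsection{The hook formula as a quadratic form}
Set $G(r)=\beta\log\max(|r|,\frac14)$, and $J(r)=-\Delta G(r)$ for integers $r\ne0$. Thus $J(\pm1)=\beta\log2$, and $J(r)=-\beta\log(1-r^{-2})$ for $|r|\ge2$. Define
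$$Av(x)=(\Delta G*v)(x)=\sum_{y\ne x}J(x-y)(v(x)-v(y)),\qquad \En(v,v')=\scal{Av}{v'},$$
and $\En(v)=\En(v,v)$. The next lemma is a discrete form of the hook integral of \cite{LS77,KV77}.

\begin{lemma}[Energy of a diagram]\label{energy}
One has $\Q\propto e^{-\mathcal H}$, where $\mathcal H=\frac12\En(u)+\scal wu$ and $w=w_0+w_1$. Here $w_0(x)=\beta\,\mathrm{arccosh}\max(1,|x|/2N)$, $\|w_1\|_1\le C$, and $|w|\le C/N$ in the bulk.
\end{lemma}
\begin{proof}
Let $x_i$ and $y_j$ be the local minima and maxima of $\lambda$. If a box is added at $x$, the ratios of hook lengths telescope, and $\beta\log H_\lambda$ increases by
$$\sum_{x_i\ne x}G(x-x_i)-\sum_jG(x-y_j)=(Ah+G)(x)+\tfrac12\Delta G(0).$$
By induction, $\beta\log H_\lambda=\frac12\En(h)+\scal Gh$. This gives the formula with $w=G*\frac12\Delta\Omega_N-\beta\log N$. The first term of $w$ is the convolution of the arcsine density $\frac12\Omega_N''$ with the linear interpolation of $G|_\Z$. This interpolation differs from $\beta\log|t|$ by $O(t^{-2})$ at infinity, and by a logarithmic singularity at $0$. The convolution of $\beta\log|t|$ with the arcsine density is $\beta\log N+w_0$, and the bounds follow.
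\end{proof}

\subsection{Rigidity and concentration}

\begin{proposition}[Rigidity]\label{rigid}
Suppose that $\|f\|_1\le\log^2N$ and $\Q[F]\ge1/N$. Under $\Q_f^F$, w.o.p.\ the diagram is \emph{rigid}, meaning that $\|u\|_\infty\le B$ and that $u$ vanishes outside $[-3N,3N]$.
\end{proposition}
\begin{proof}
We first work under $\Q_f$, and we fix $t\in[2\log^2N,\log^6N]$. As $H_\lambda\ge\sqrt{|\lambda|!}$, the size $m$ has probability at most $2^m(N^m/\sqrt{m!})^\beta e^{\|f\|_1\sqrt m}$. Hence $|\lambda|\le N^3$, except with probability $e^{-N}$.

Index the steps by half-integers. Set $U(z)=\sum_e\nabla u(e)\,G(|z-e|)$ for complex $z$, and let $U_0$ be the odd primitive of $w_0$ on the half-integers. Exchanging a descending step $a$ and an ascending step $b$, with $|a|,|b|\le 2N^3$, changes $\mathcal H$ by $(U+U_0)(b)-(U+U_0)(a)+O(\log N)$. For fixed $a,b$ this operation is injective, so it multiplies the weight by more than $e^t$ with probability at most $e^{-t}$. Therefore, with probability at least $1-e^{-t/2}$, all these pairs satisfy
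\begin{equation}\label{hop}(U+U_0)(a)\le(U+U_0)(b)+2t.\end{equation}
If $\nabla u(a)<0$, then $a$ is descending and $U_0(a)\ge0$. If $\nabla u(b)>0$, then $b$ is ascending and $U_0(b)\le0$. The function $U$ vanishes at infinity and is $C\log N$-Lipschitz. By the maximum principle, it attains its maximum within distance $\frac14$ of such an $a$, and its minimum within distance $\frac14$ of such a $b$. So $|U|\le3t$ everywhere. Then \eqref{hop} gives $U_0\le 8t$ at descending steps and $U_0\ge-8t$ at ascending steps, which proves the claim on the support.

Extend $u$ as a step function, constant on each $[x-\frac12,x+\frac12)$. On $\Im z\ge\frac14$, $U$ is the real part of $\Psi(z)=\beta\int u(y)(z-y)^{-1}dy$. Thus $|\Psi'(z)|\le Ct/\Im z$ for $\Im z\ge1$, while $|\Psi(x+iN^2)|\le C$. Since $u$ has bounded increments, $\Im\Psi(x+i)=-\beta\pi u(x)+O(\log N)$. We conclude that $\|u\|_\infty\le Ct\log N$.

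Applied with $t=2\log^2N$ to both $\Q$ and $\Q_f$, this shows that $\Q_f[F]\ge e^{-C\log^5N}$. We finish by taking $t=c\log^6N$.
\end{proof}

We shall use two inequalities for functions $f_1,\dots,f_4\ge0$ on $\Z^d$. If $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. This is the \textbf{four functions theorem} of \cite{AD78}, and it implies the Holley and FKG inequalities. The same statement holds with $\lfloor\frac{x+y}2\rfloor$ and $\lceil\frac{x+y}2\rceil$ in place of $x\wedge y$ and $x\vee y$. This \textbf{midpoint inequality} is due to Klartag and Lehec for $d=1$; see \cite[Theorem 1.2]{HKS19}.

\begin{lemma}[Concentration at one scale]\label{conc}
Suppose that $f$ is supported by an interval of $r$ sites, with $|f|\le1/r$ and $\sum f=0$. Then $X=\scal fu$ satisfies $\Q[e^{c(X-\Q[X])^2}]\le2$.
\end{lemma}
\begin{proof}
If $h,h'$ come from diagrams, so do their two rounded midpoints $h^\pm$. With $d=h-h'$,
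\begin{align*}
\mathcal H(h)+\mathcal H(h')-\mathcal H(h^+)-\mathcal H(h^-)&=\tfrac14\big(\En(d)-\En(\mathbf 1_{d\text{ odd}})\big)\\
&\ge\tfrac18\sum_{x\ne y}J(x-y)\,(|d(x)-d(y)|-1)_+^2.
\end{align*}
Now $|\scal fd|\le r^{-2}\sum|d(x)-d(y)|$, the sum running over the interval. So the right side is at least $c(|\scal fd|-1)_+^2$. The midpoint inequality yields $\Q[X\le m]\,\Q[X\ge m+1+t]\le e^{-ct^2}$ for all $m\in\R$ and $t\ge0$, whence gaussian tails around a median.
\end{proof}

An \textbf{average at scale $r$} is a probability vector bounded by $C/r$ and supported by an interval of length $Cr$. Let $\eta,\eta'$ be averages at scales $r\le r'$, both supported by an interval of length $r\log^CN$. Then $\eta-\eta'$ is a sum of $O(\log\log N)$ functions as in Lemma \ref{conc}. By Jensen's inequality,
\begin{equation}\label{few}
\Q^F\Big[\big|\scal{\eta-\eta'}u-\Q[\scal{\eta-\eta'}u]\big|\Big]\le(\log N)^{1/3}\qquad\text{if }\Q[F]\ge e^{-\sqrt{\log N}}.
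\end{equation}

\section{Lattice translations and gaussian behaviour in a good window}

\subsection{Good windows}
For integers $p,q$, the translation $(T\omega)(x)=\omega(x-q)+q+2p$ acts on deviations by
$$Tu=u(\cdot-q)+\eps_T,\qquad \eps_T(x)=p+\int_{x-q}^x\rho(y/N)\,dy.$$

\begin{definition}[Good windows and bumps]
Let $V$ be an interval in the bulk, of length $\ell\in[M^{100},NM^{-100}]$. Let $V_0$ be a subinterval, called the core, and set $\Lambda=V\setminus V_0$. We ask that the core be empty, or that it cut $V$ into three intervals of lengths $\asymp\ell$. The window is \emph{good} if, for each component of $\Lambda$, there is a translation with $|q|\le\ell M^{-100}$ and $\eps_T\asymp M^{-6}$ on this component.

A \emph{bump} in $V$ is a function $\theta$ with $|\nabla^j\theta|\le C\ell^{-j}$ for $0\le j\le3$, equal to $0$ within distance $c\ell$ of $V^c$, and to $1$ within distance $c\ell$ of the core.
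\end{definition}

Since $|\eps_T'|\asymp|q|/N$, such a translation has $|q|\le CM^{-6}N/\ell$. A bump satisfies
\begin{equation}\label{bump}|\nabla^jA\theta(x)|\le C\ell\,(\ell+\dist(x,V))^{-2-j},\qquad j=0,1.\end{equation}

\begin{examples}
(a) Let $s$ be diophantine. Dirichlet's theorem gives $q_0\le 2M^6$ with $M^{-C}\le\dist(q_0\rho(s),\Z)\le M^{-6}$. Taking a multiple, we get $p+q\rho(s)\in[M^{-6},2M^{-6}]$ with $|q|\le M^C$. Hence there is a power $\ell_s$ of $\log N$ such that every interval of length in $[\ell_s,N/\ell_s]$ lying within distance $N/\ell_s$ of $sN$ is good, with an empty core.

(b) Suppose that $c\sqrt NM^{50}\le\ell\le NM^{-100}$ and that $|x|\asymp\ell$ on $\Lambda$. Then the window is good: take $q=-2p$ of the appropriate sign, with $|q|\asymp M^{-6}N/\ell$.
\end{examples}

This section is devoted to the following identity, which would be exact for a gaussian field with energy $\mathcal H$.

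\begin{proposition}[Approximate Cameron--Martin formula]\label{shift}
Let $\theta$ be a bump in a good window $V$. Let $F$ depend only on $u|_{V^c}$, with $\Q[F]\ge1/N$. Suppose that $\|f\|_1\le C\log N$, and that $|f|+\ell|\nabla f|\le CB/\ell$ on $V$. Then
$$\log\Q_f^F\big[e^{\En(\theta,u)}\big]=\scal f\theta+c_\theta+O(M^{-1/10}),$$
where the number $c_\theta$ depends neither on $f$ nor on $F$.
\end{proposition}

\subsection{A massive model with finite range}
Set $L=\lfloor\ell/M\rfloor$, $\xi=\lfloor LM^{1/10}\rfloor$ and $R=3200\,\xi$, and define
$$K(r)=\sum_{m\ge L}\Delta J(m)\,(m-|r|)_+,\qquad\kappa=\sum_{r\in\Z}K(r).$$
As $\Delta J(m)\asymp m^{-4}$, one has $K(r)\asymp(L+|r|)^{-2}$, $|\nabla K(r)|\le C(L+|r|)^{-3}$ and $\kappa\asymp1/L$. The Fourier transform of $K$ is a sum of Fej\'er kernels, so
\begin{equation}\label{Khat}0<\widehat K(k)\le C\min(L^{-1},L^{-3}k^{-2}),\qquad |k|\le\pi.\end{equation}
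For $r\neq0$, the difference $J_0=J-K$ is nonnegative, and it vanishes if $|r|\ge L$. Accordingly $A=A_0+A_K$ and $\En=\En_0+\En_K$, with $A_Kv=\kappa v-K*v$.

For $I\subset V$, a path $b$ and a field $\psi:V\to\R$, let $\mu_I^{b,\psi}$ be the law on paths equal to $b$ outside $I$, with weights
$$\exp\Big(-\tfrac12\En_0(u)+\sum_{x\in I}\big((\psi-w)u-\tfrac\kappa2u^2\big)(x)\Big).$$
Only the pairs that meet $I$ are kept in $\En_0$. We denote by $\Phi_I^b(\psi)$ the logarithm of the total weight. The set $I$ will be an interval or $\Lambda$; in the latter case the law is a product over the components. We always assume that $|b|\le CB$ within distance $L$ of $I$, and that $|\psi|\le CB/L$. The field is \textbf{regular} if moreover $|\psi(x)-\psi(y)|\le CM^{-20}/L$ whenever $|x-y|\le LM^{-50}$. For fixed constants, the regular fields form a convex set.

Let $\zeta$ be an independent centered gaussian field with covariance $K(x-y)$. Denote by $K_I$ and $\gamma_I$ its covariance matrix and its density on $I$. Under $\Q_f^F$, the field
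$$\psi=K*u+f+\zeta$$
is regular w.o.p. Completing the square shows that, given $\psi|_I$ and $u=b$ on $I^c$, the law of $u$ is $\mu_I^{b,\psi}$. It also shows that the pair $(b,\psi|_I)$ has the unnormalized density
\begin{equation}\label{HS}
m_f(b,\psi)=m_{\rm out}(b)\,e^{\scal f{b\mathbf 1_{I^c}}}\,\gamma_I\big(\psi-K*(b\mathbf 1_{I^c})-f\big)\,e^{\Phi_I^b(\psi)}.
\end{equation}
Here $m_{\rm out}$ does not depend on $f$, and the total mass is $\Q^F[e^{\scal fu}]$.

\begin{lemma}[Elementary properties of the massive model]\label{basic}
Let $I\subset V$ be an interval.
\begin{enumerate}
\item The law $\mu_I^{b,\psi}$ has positive correlations and is stochastically increasing in $b$ and $\psi$. Under it, $|u|\le CB$ on $I$ w.o.p.
\item One has $|\Phi_I^b(\psi)-\Phi_I^{b'}(\psi)|\le CB^3$.
\item Suppose that $\psi$ is regular, $|q|\le\min(LM^{-50},CN/\ell)$, $I+q\subset V$, and $|\eps_T|\le1$ on $I$. Then the image of $\mu_I^{b,\psi}$ by $T$ is within total variation distance $M^{-18}$ of $\mu_{I+q}^{Tb,\psi+\kappa\eps_T}$.
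\end{enumerate}
\end{lemma}
\begin{proof}
(1) Paths form a distributive lattice, and $\En_0$ is submodular because $J_0\ge0$. So the FKG and Holley inequalities apply. By Proposition \ref{rigid} and averaging, the bound on $u$ holds for at least one pair $(b^*,\psi^*)$. Replacing this pair by $(b^*+k,\psi^*+\kappa k)$, with $k\in\Z$, shifts $u$ by $k$. Any other pair lies between two such pairs with $|k|\le CB$.

(2) Take a path with boundary condition $b$ and $|u|\le CB$, and truncate it between the lowest and the highest path with boundary condition $b'$. The result lies between $u$ and $b'$. As $|\Omega_N'|\le1-c$, only $O(B)$ sites near the ends of $I$ are modified. So the map is at most $2^{CB}$-to-one, and it changes the energy by $O(B^3)$.

(3) The image is exactly the massive model on $I+q$ with the field $(\psi-w)(\cdot-q)+w+\kappa\eps_T+A_0\eps_T$. Since $|A_0\eps_T|\le CL|q|/N^2$, this field equals $\psi+\kappa\eps_T+O(M^{-20}/L)$. On $\{|u|\le CB\}$, the error multiplies the weights by $\exp O(BM^{-19})$.
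\end{proof}

\subsection{Loss of memory and the covariance of the massive model}

\begin{lemma}[Loss of memory]\label{mix}
Let $\psi$ be regular, and let $I$ be an interval whose $R$-neighbourhood $I'$ satisfies $I'\setminus I\subset\Lambda$. The laws of $u|_I$ under $\mu_{I'}^{b,\psi}$ and $\mu_{I'}^{b',\psi}$ are within total variation distance $2M^{-20}$.
\end{lemma}
\begin{proof}
It suffices to prove the bound $M^{-1/40}$ for the restriction of $u$ to the $L$-neighbourhood of $I$, when $I'$ is the $4\xi$-neighbourhood. Indeed, we can then make $800$ successive attempts at coupling, from the outside inwards, and one success is enough because the range is $L$. Comparing both laws with the one for $b\vee b'$, we may assume $b\le b'$. Take a monotone coupling $u\le u'$ and set $d=u'-u$.

On either side of $I$, let $P$ be an interval of length $\xi$ in the middle of $I'\setminus I$. A suitable power $T$ of the translation attached to this component of $\Lambda$ has $e:=\eps_T\asymp M^{-1/20}$ near $P$, and satisfies the hypotheses of Lemma \ref{basic}(3). By convexity of $\Phi_P$ and Lemma \ref{basic}(2), for any boundary conditions $b_1,b_2$,
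\begin{align*}
\kappa\,\mu_P^{b_1,\psi}[\scal eu_P]&\le\Phi_P^{b_1}(\psi+\kappa e)-\Phi_P^{b_1}(\psi)\le\Phi_P^{b_2}(\psi+\kappa e)-\Phi_P^{b_2}(\psi)+CB^3\\
&\le\kappa\,\mu_P^{b_2,\psi+\kappa e}[\scal eu_P]+CB^3.
\end{align*}
We average this with $b_1=u'$ and $b_2=Tu$, using Lemma \ref{basic}(3) on $P-q$. The horizontal shift by $q$ costs $O(\kappa B|q|)=o(1)$, so $\kappa\scal e{\mathbb E d}_P\le\kappa\scal ee_P+CB^3$. Thus the mean of $\mathbb Ed$ over $P$ is at most $CB^3M^{-1/20}$.

By averaging, we find sites $z_-$ and $z_+$ in the two intervals $P$ such that
$$Y=\sum_\pm\sum_{|y-z_\pm|\le L}\frac{d(y)}{1+|y-z_\pm|}\qquad\text{satisfies}\qquad\mathbb EY\le CB^3M^{-1/20}\log N.$$
If $Y<1$, then $d(z_\pm)=0$, because $d$ takes integer values. The two laws on $(z_-,z_+)$ with boundary conditions $u$ and $u'$ then have the same support. On paths bounded by $CB$, the ratio of their weights is a constant times $e^{O(BY)}$. The distance to be estimated is therefore at most $CB\,\mathbb EY+O(N^{-1})=o(M^{-1/40})$.
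\end{proof}

For a function $\phi$ on $\Lambda$, extended by zero, we set
$$\mathcal S(\phi)=L\sum_{x\in\Lambda}\phi(x)^2+L^3\!\!\sum_{x,x+1\in\Lambda}\!\!(\phi(x+1)-\phi(x))^2,\qquad\|\phi\|^2=L^2\En_K(\phi)+\frac{\mathcal S(\phi)}M.$$
The row sums of $K_\Lambda$ are at most $\kappa-c/\ell$, so $\En_K(\phi)\ge c\|\phi\|_2^2/\ell$. Writing $\phi=K_\Lambda v$ and using \eqref{Khat}, one gets $\scal\phi{K_\Lambda^{-1}\phi}\ge c\,\mathcal S(\phi)$. The matrix $K_\Lambda^{-1}-\kappa^{-1}$ dominates both $cM^{-1}K_\Lambda^{-1}$ and $\kappa^{-2}(\kappa-K_\Lambda)$. Hence
\begin{equation}\label{gap}\scal\phi{K_\Lambda^{-1}\phi}-\kappa^{-1}\|\phi\|_2^2\ge c\|\phi\|^2.\end{equation}

\begin{lemma}[Covariance of the massive model]\label{cov}
Let $\psi$ be regular, and let $\phi,\phi'$ be supported at distance at least $5R$ from $\Lambda^c$. Under $\mu_V^{b,\psi}$ or $\mu_\Lambda^{b,\psi}$,
$$\Cov(\scal\phi u,\scal{\phi'}u)=\kappa^{-1}\scal\phi{\phi'}-\mathcal D(\phi,\phi')+O\Big(M^{-3}\sqrt{\mathcal S(\phi)\mathcal S(\phi')}\Big),$$
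where $\mathcal D$ is a nonnegative symmetric form such that
$$\mathcal D(\phi,\phi)\le CL\xi\,\En_K(\phi),\qquad\mathcal D(\phi,\phi)\le CL\xi^2\ell^{-1}(\|\phi\|_\infty+\ell\|\nabla\phi\|_\infty)^2.$$
\end{lemma}
\begin{proof}
Let $\eps\asymp M^{-6}$ be equal to $\eps_T$ on each component of $\Lambda$, and interpolated linearly in the core. Let $\bar u(x)$ be the mean of $u$ over the sites within distance $LM^{-10}$ of $x$. Fix $x$ at distance at least $3R$ from $\Lambda^c$. By Lemma \ref{mix},
\begin{equation}\label{decay}\Cov(u(x'),u(y))=O(M^{-19})\qquad\text{if }|x'-x|\le L\text{ and }|y-x|>R+L.\end{equation}
Let $m(t)$ be the expectation of $\bar u(x)$ in the field $\psi+t\kappa\eps$. Lemma \ref{mix} allows us to compute $m(0)$ on $[x-2R,x+2R]$, and $m(1)$ on the translate of this interval, with boundary conditions of our choice. Since $\bar u(x-q)-\bar u(x)=O(M^{-80})$ w.o.p., Lemma \ref{basic}(3) gives $m(1)-m(0)=\eps(x)+O(M^{-17})$. The derivative $m''$ is a third cumulant, so $|m''|\le CB^3(\kappa\ell M^{-6})^2\le M^{-9}$. Therefore
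$$\kappa\sum_y\Cov(\bar u(x),u(y))\,\eps(y)=m'(0)=(1+O(M^{-3}))\,\eps(x).$$
Set $\Gamma(x,y)=\Cov(\bar u(x),\bar u(y))\mathbf 1_{|x-y|\le2R}$. All covariances are nonnegative and $\eps$ varies slowly. So, by \eqref{decay}, we obtain the \textbf{sum rule}
\begin{equation}\label{sumrule}\kappa\sum_y\Gamma(x,y)\,\eps(y)=(1+O(M^{-3}))\,\eps(x).\end{equation}

The covariance matrix of $u$ has norm at most $C\ell B^2$. Moreover $\|\phi-\bar\phi\|_2\le LM^{-10}\|\nabla\phi\|_2$. With \eqref{decay}, this shows that the covariance in the statement equals $\scal\phi{\Gamma\phi'}$ up to the stated error. The formula now follows from \eqref{sumrule}, with
$$\mathcal D(\phi,\phi)=\frac12\sum_{x,y}\Gamma(x,y)\,\eps(x)\eps(y)\Big(\frac{\phi(x)}{\eps(x)}-\frac{\phi(y)}{\eps(y)}\Big)^2.$$
This is at most $C\sum\Gamma(x,y)\big((\phi(x)-\phi(y))^2+\xi^2\ell^{-2}\phi(x)^2\big)$, and the relevant rows of $\Gamma$ have sums $O(L)$. The second bound follows. For the first one, average the inequality
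$$(\phi(x)-\phi(y))^2\le2(\phi(x)-\phi(z))^2+2(\phi(y)-\phi(z))^2$$
over $|z-x|\le\xi$, and use $K(r)\ge c\xi^{-2}$ for $|r|\le3R$.
\end{proof}

\subsection{Proof of Proposition \ref{shift}}
Set $D^b(\psi)=\Phi_V^b(\psi+\kappa\theta)-\Phi_V^b(\psi)-\scal\theta\psi$. Formula \eqref{HS} with $I=V$ gives the exact identity
\begin{equation}\label{exact}
m_{f+A_K\theta}(b,\psi+\kappa\theta)=m_f(b,\psi)\,\exp\big(\scal f\theta-\tfrac12\scal\theta{K*\theta}+D^b(\psi)\big).
\end{equation}
We have to show that $D^b(\psi)$ is almost deterministic.

\emph{Step 1: localization.} Let $c$ be the constant in the definition of $\theta$. Let $\chi$ be a $C/\ell$-Lipschitz cutoff, equal to $0$ within distance $c\ell/4$ of $\Lambda^c$ and to $1$ beyond distance $c\ell/2$. One has
\begin{align*}
D^b(\psi)&=\int_0^1\kappa\,\mu_V^{b,\psi+t\kappa\theta}[\scal\theta u]\,dt-\scal\theta\psi,\\
\partial D^b/\partial\psi(x)&=\mu_V^{b,\psi+\kappa\theta}[u(x)]-\mu_V^{b,\psi}[u(x)]-\theta(x)\\
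&=\int_0^1\kappa\,\Cov_{\psi+t\kappa\theta}(u(x),\scal\theta u)\,dt-\theta(x).
\end{align*}
Let $\psi$ be regular, and apply Lemma \ref{mix} to the convex hull of the support of $\theta$. It shows that $b$ affects $D^b$ by $O(M^{-18})$, and that the derivative is $O(M^{-18})$ within distance $c\ell/2$ of $V^c$. The same bound holds within distance $c\ell/2$ of the core. Indeed, $\theta=1$ around this interval, Lemma \ref{mix} applies to it, and adding $(1,\kappa)$ to $(b,\psi)$ shifts $u$ by $1$. So, for a fixed boundary condition $b_0$,
$$D^b(\psi)=D_*(\psi)+O(M^{-16}),\qquad\text{where }D_*(\psi)=D^{b_0}(\chi\psi).$$

\emph{Step 2: a Lipschitz bound.} Multiplication by $\chi$ is bounded for $\|\cdot\|$, since $\En_K(\chi\phi)\le2\En_K(\phi)+C\|\phi\|_2^2/\ell$. Consider the derivative of $D_*$ in a direction $\phi$. By \eqref{decay}, we may replace $\scal\theta u$ in the covariance by $\scal{\chi'\theta}u$, where $\chi'$ is a cutoff of the same kind, equal to $1$ within distance $c\ell/8$ of the support of $\chi$. We apply Lemma \ref{cov}, with the first bound for $\chi\phi$ and the second one for $\chi'\theta$. As $\mathcal S(\chi'\theta)\le CL\ell$, we get
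\begin{equation}\label{lip}|\partial_\phi D_*|\le C\Big(\sqrt{\xi^3/(\ell L^2)}+M^{-2}\Big)\|\chi\phi\|\le M^{-1/3}\|\chi\phi\|\end{equation}
at every regular field. Set $\psi^0=K*(u\mathbf 1_\Lambda)+\zeta$. On the support of $\chi$, w.o.p.\ $\psi-\psi^0$ is $O(B/\ell)$, with gradient $O(B/\ell^2)$. So $\|\chi(\psi-\psi^0)\|\le C$, and also $\|\chi\kappa\theta\|\le C$. Consequently, w.o.p.\ both $D^b(\psi)$ and $D^b(\psi-\kappa\theta)$ are equal to $D_*(\psi^0)+O(M^{-1/3})$.

\emph{Step 3: concentration.} Let $\chi_0:\Lambda\to[0,1]$ be $1/\xi$-Lipschitz, equal to $0$ within distance $5R$ of $\Lambda^c$ and to $1$ beyond distance $6R$. Let $\nu$ be the probability measure on regular fields on $\Lambda$ with density proportional to $\gamma_\Lambda(\psi)\exp\Phi_\Lambda^{b_0}(\chi_0\psi)$. By Lemma \ref{cov}, the positivity of $\mathcal D$ and \eqref{gap}, the Hessian of minus the logarithm of this density is at least $c\|\cdot\|^2$. Under such a measure on a convex set, a $1$-Lipschitz function deviates from its mean by $t$ with probability at most $2e^{-ct^2/2}$ (see \cite{Led01}). So, by \eqref{lip}, with $a=\nu[D_*]$,
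$$\nu\big[|D_*-a|>M^{-1/10}\big]\le e^{-M^{2/5}}.$$
Under $\Q_f^F$, given $u=b$ on $\Lambda^c$, the field $\psi^0$ has a density proportional to
$$\gamma_\Lambda(\psi^0)\exp\Phi_\Lambda^b\big(\psi^0+K*(b\mathbf 1_{\Lambda^c})+f\big).$$
For regular $\psi^0$ and $|b|\le B$, the argument of $\Phi_\Lambda^b$ differs from $\chi_0\psi^0$ by $O(BM^{1/10})$ in $\ell^1(\Lambda)$. By Lemma \ref{basic}(1,2), this law is at most $\exp(CB^3M^{1/10})\,\nu$ on regular fields. Since $B^3M^{1/10}=o(M^{2/5})$, we get $|D_*(\psi^0)-a|\le M^{-1/10}$ w.o.p.

All of this also applies to $f+A_K\theta$. Hence the set $\{|D^b(\psi)-a|\le2M^{-1/10}\}$ carries an overwhelming part of the mass of both sides of \eqref{exact}. Integrating gives the proposition with $\En_K$ instead of $\En$. Finally $\|A_0\theta\|_1\le C/M$, so $\En_0(\theta,u)=O(B/M)$ on rigid diagrams. These have overwhelming probability for both tilts $f+A_K\theta$ and $f+A\theta$.\qed

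\section{Conditioning on the size of the diagram}

From now on, $N$ is chosen so that $\Q[|\lambda|]=n$. By Proposition \ref{rigid} and the tail bound in its proof, $N=\sqrt n+O(B)$.

\subsection{Absence of gaps in the law of the size}
The next argument inserts and deletes a pattern, as in Kesten's work \cite{Kes63} on self-avoiding walks.

\begin{lemma}[Lower bound for short intervals]\label{nogap}
For every fixed $\gamma>0$ and $N$ large,
$$\Q\big[\,\big||\lambda|-n\big|\le N/\log^\gamma N\,\big]\ge2e^{-\sqrt{\log N}}.$$
\end{lemma}
\begin{proof}
Take integers $q\le(\log N)^{1/5}$ and $p\in[q/4,3q/4]$. Set $p'=q-p$, and define $z$ by $\rho(z/N)=p/q$. In the word of steps of a rigid diagram, some factor $\mathsf w$ of length $q$ within distance $B^2$ of $z$ has exactly $p$ descending steps. Otherwise these counts, which vary by at most $1$, would all be larger than $p$ or all be smaller, and $u$ would drift by $cB^2/q$. Write the word as $\mathsf{LwR}$. Let $\lambda^-$ and $\lambda^+$ be the diagrams with words $\mathsf{LR}$ and $\mathsf{LwwR}$. Both maps are at most $C2^qB^2$-to-one.

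Boxes correspond to pairs made of an ascending step and a later descending step, and the hook length is their distance. Therefore $|\lambda^+|+|\lambda^-|-2|\lambda|=pp'$. Up to $O(B^2)$, the word $\mathsf L$ has $(\Omega_N(z)+z)/2$ ascending steps and $\mathsf R$ has $(\Omega_N(z)-z)/2$ descending steps. This gives
$$|\lambda^\pm|=|\lambda|\pm\alpha(q,p)N+O(B^3),\qquad\alpha(q,p)=\tfrac{2q}\pi\sin\tfrac{\pi p}q.$$
Let $i\geq 1$ and $j\geq 1$ run over the distances from $\mathsf w$ to these two families of steps. Sorting the pairs by type, one finds
$$\log\frac{H_{\lambda^+}H_{\lambda^-}}{H_\lambda^2}\le qp\sum_i\frac1i+qp'\sum_j\frac1j-q^2\sum_{i,j}\frac1{(i+j+q)^2}+q^2\log2q.$$
All $i,j$ are at most $6N$, and their counting functions on $[0,x]$ are $xp'/q$ and $xp/q$, up to $O(B+x^2/N)$. By summation by parts, the three sums are $\frac{p'}q\log N$, $\frac pq\log N$ and $\frac{pp'}{q^2}\log N$, up to $O(\log B)$. So the right side is $pp'\log N+O(q^2\log B)$, and
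$$\Q[\lambda^+]\,\Q[\lambda^-]\ge B^{-Cq^2}\,\Q[\lambda]^2.$$
Suppose that $|\lambda|$ lies in an interval with probability $P\ge1/N$. By the Cauchy--Schwarz inequality, each of the two translates of this interval by $\pm\alpha(q,p)N$, enlarged by $O(B^3)$, has probability at least $P^2B^{-Cq^2}$.

Set $m=\lfloor(\log N)^{1/16}\rfloor$. The central difference of order $2j$ of $p\mapsto\alpha(2m,p)$ at $p=m$ has modulus $\delta_j=\frac{4m}\pi(2\sin\frac\pi{4m})^{2j}\asymp m^{1-2j}$. For fixed $k$, any bounded real number can be written $\sum_{j=1}^kt_j\delta_j+O(\delta_k)$, with integers $|t_j|\le Cm^2$. As $t\alpha(q,p)=\alpha(tq,tp)$, it is within $O(\delta_k)$ of a sum of boundedly many terms $\pm\alpha(q,p)$ of the kind above.

By Lemma \ref{conc} and rigidity, $|\lambda|$ is within $CN$ of $n$ with probability at least $\frac12$. So some interval of length $N/\log^{\gamma+1}N$ in this range has probability at least $c/\log^{\gamma+1}N$. Taking $k$ large, we move it next to $n$ by boundedly many translations. The resulting probability is at least $\exp(-C(\log N)^{2/5}\log\log N)$.
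\end{proof}

\subsection{De-Poissonization}

\begin{proposition}[Replacement of the size constraint]\label{depois}
Let $\Sigma\subset(-2,2)$ be finite. There are $c,\gamma>0$ with the following property, where $O$ is the $cN$-neighbourhood of $N\Sigma$ in $\Z$. For every $Z\subset O$ with at most $N/\log^\gamma N$ elements, there is an event $F$ that depends only on $u|_{Z^c}$, such that $\Q[F]\ge e^{-\sqrt{\log N}}$ and
$$\Pb[E]=(1+o(1))\,\Q^F[E]+O(N^{-8})$$
uniformly over the events $E$ that depend only on $u|_O$.
\end{proposition}
\begin{proof}
Choose a diophantine point $s\notin\Sigma$, and let $k$ be an integer of the order of a power of $\log N$, fixed below. Set $r=\lfloor N/(k^2B^3\ell_s)\rfloor$. Within distance $N/\ell_s$ of $sN$, hence outside $O$ for small $c$, place $k$ intervals of length $r$ at mutual distances at least $kB^2r$. We call them reservoirs. Let $S_j$ be the sum of $h$ over the $j$-th one, and let $\mathcal G$ be generated by $u$ outside the reservoirs. We discard the negligible set of values of $\mathcal G$ for which rigidity does not hold conditionally w.o.p.

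We claim that, for $\delta=(\log N)^{-C}$ with $C$ independent of the choice of $k$,
\begin{equation}\label{char}\big|\Q[e^{i\tau S_j}\mid\mathcal G]\big|\le1-\delta\qquad\text{for }1/(Br)\le|\tau|\le\pi.\end{equation}
If $|\tau|\le c/(B\ell_s)$, take a good window $V$ of length $\ell\approx c/(B|\tau|)$ in the reservoir, and condition further on $u|_{V^c}$ and $\psi|_V$. By positivity of the correlations and Lemma \ref{cov} applied to a bump, $\sum_Vu$ has variance at least $cL\ell$. W.o.p.\ it stays in an interval of length $1/|\tau|$. So its characteristic function has modulus at most $1-c/(B^2M)$.

For larger $|\tau|$, note that a rigid path has a local minimum in every bulk interval of length $CB$. Some site of the reservoir is thus a local minimum with conditional probability at least $c/B$. Adding a box there changes $\mathcal H$ by $O(\log B)$. Hence the conditional laws of $S_j$ and $S_j+1$ overlap by at least $B^{-C}$, which gives the bound $1-c\tau^2B^{-C}$. This proves \eqref{char}, and we take $k=\lceil\delta^{-1}\log^2N\rceil$.

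On rigid diagrams, the interaction between different reservoirs is $O(B^{-2})$. So the law given $\mathcal G$ and rigidity has density $1+o(1)$ with respect to a product law $P$, under which each $S_j$ ranges over an interval of length $2Br$. With an independent copy $S_j'$, one has $1-|P[e^{i\tau S_j}]|^2=P[1-\cos\tau(S_j-S_j')]$. Therefore \eqref{char} holds with $c\delta$ under $P$, and under its tilts by $e^{\vartheta S}$, where $S=\sum S_j$ and $|\vartheta|\le1/(Br)$.

Under each tilt, $S$ has a variance $v^2\ge cB^2r^2\log^2N$. Its characteristic function is bounded by $e^{-cv^2\tau^2}$ for $|\tau|\le1/(Br)$, and by $e^{-c\log^2N}$ on the rest of $[-\pi,\pi]$. By Lyapunov's theorem and Fourier inversion, each integer within $o(v)$ of the tilted mean has tilted probability $(1+o(1))/(v\sqrt{2\pi})$. If $P[S=m]\ge N^{-10}$, then Chernoff's bound shows that $m$ is one of these tilted means. Undoing the tilt, we obtain
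$$P[S=m']=(1+o(1))\,P[S=m]+O(N^{-10})\qquad\text{whenever }|m-m'|\le3r.$$

Choose $\gamma$ so that $B|Z|\le r/2$. Let $F$ be the event that the integer part of $|\lambda|-\sum_Zu$ is within $2r$ of $n$. It depends only on $u|_{Z^c}$, and Lemma \ref{nogap} gives the bound on $\Q[F]$. The sum $\sum_Zu$ is $\mathcal G$-measurable, so
$$\Q[F\mid\mathcal G]=(1+o(1))(4r+1)\,\Q[|\lambda|=n\mid\mathcal G]+O(N^{-9}).$$
We integrate this over $E$ and over the whole space, and take the quotient.
\end{proof}

\section{Local asymptotics of the shapes under the $\beta$-Plancherel measures}

\subsection{Smooth linear statistics}
The symbol $\widehat A(k)=\sum_{r\ne0}J(r)(1-\cos kr)$ is positive on $(0,2\pi)$ and equivalent to $\beta\pi k$ at $0^+$. It is smooth on $[0,2\pi]$, because each series $\sum r^{-2j}\cos kr$ is a polynomial there. Consequently, the function $\mathsf a(x)=\frac1{2\pi}\int_0^{2\pi}(1-\cos kx)/\widehat A(k)\,dk$ satisfies
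\begin{equation}\label{pot}\mathsf a(x)=\frac{\log(1+|x|)}{\beta\pi^2}+O(1),\qquad|\nabla^j\mathsf a(x)|\le\frac{C_j}{(1+|x|)^j}\quad(j\ge1),\end{equation}
the second bound coming from $j$ integrations by parts. If $f$ has finite support and sum zero, then $g=-\mathsf a*f$ solves $Ag=f$, and we set
$$\sigma^2(f)=\scal fg=\frac1{2\pi}\int_0^{2\pi}\frac{|\widehat f(k)|^2}{\widehat A(k)}\,dk.$$
An \textbf{atom} with center $x$ and radius $r$ is a function supported by $[x-r,x+r]$ whose $j$-th differences are at most $C_jr^{-1-j}$, for all $j\ge0$. We fix nonnegative atoms $\eta_{x,r}$ of sum $1$. A \textbf{dipole} is a sum of two concentric atoms, of radii $r\le r'$, with total sum zero.

\begin{lemma}[Gaussian limit for dipoles]\label{dipole}
Let $C$ be large and $r'\le N/\log^CN$. Consider one of the following cases.
\begin{enumerate}
\item The function $f$ is a sum of boundedly many dipoles with radii $\log^CN\le r\le r'$. Their centers $x_i$ lie within $N/\log^CN$ of $N\Sigma$, where $\Sigma$ is a finite set of diophantine points.
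\item One has $\Sigma=\{0\}$ and $f=\eta_{0,r}-\eta_{0,r'}$, with $r=B^3r_0$, $r_0=\lceil\sqrt NM^{50}\rceil$ and $r'=N/\log^CN$.
\end{enumerate}
Suppose that $1\le v_n\le\sqrt{\log n}$ and $\sigma^2(f)/v_n^2\to\sigma^2$. Let $F$ be given by Proposition \ref{depois}, where $Z$ is the $B^3r'$-neighbourhood of the centers. Then, for some numbers $a_n$, the variable $(\scal fu-a_n)/v_n$ converges to $\mathcal N(0,\sigma^2)$ under $\Q^F$, with all its moments.
\end{lemma}
\begin{proof}
In case (1), set $d(x)=r+\min_i|x-x_i|$. By \eqref{pot}, $|\nabla^jg|\le Cd^{-j}\log N$ everywhere, and $|\nabla^jg|\le Cr'd^{-1-j}$ where $d\ge4r'$. Take a smooth partition of unity $(\chi_j)$, where $\chi_j$ is supported well inside an interval $V_j$ on which $d\asymp|V_j|$. Let $g_0$ be the sum of the $O(\log N)$ pieces $g\chi_j$ with $|V_j|\le B^2r'$. By \eqref{bump}, $\|A(g-g_0)\|_1\le CB^{-2}$. Hence $\En(g_0)=\sigma^2(f)+o(1)$, and $\scal fu=\En(g_0,u)+o(1)$ on rigid diagrams.

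Put $\Theta=\log N$ and $\theta_j=g\chi_j/\Theta$. By Example (a), these are bumps in good windows contained in $Z$. For an integer $t=O(\log N)$, the function $tAg_0/\Theta+\sum_{i<j}A\theta_i$ satisfies the hypotheses of Proposition \ref{shift} in $V_j$. This follows from \eqref{bump} and from $|V_j|\le C(|V_i|+\dist(V_i,V_j))$. Set $\mathcal L(\tau)=\log\Q^F[e^{\tau\En(g_0,u)}]$. Summing the proposition over $j$ gives
$$\mathcal L\Big(\frac{t+1}\Theta\Big)-\mathcal L\Big(\frac t\Theta\Big)=\frac{t\,\En(g_0)}{\Theta^2}+c_n+O(M^{-1/10}\log N),$$
with $c_n$ independent of $t$. Therefore $\mathcal L(\tau)=a_n\tau+\frac12\sigma^2(f)\tau^2+o(1)$ for bounded $\tau\in\Z/\Theta$. Since $v_n/\Theta\to0$ and $\mathcal L$ is convex, the Laplace transform of $(\En(g_0,u)-a_n)/v_n$ converges everywhere to the gaussian one.

In case (2), use $d(x)=r_0+|x|$. Take for $\chi_0$ a bump in $[-4r_0,4r_0]$ with core $[-r_0,r_0]$, and keep the other windows outside this core. All the windows are good by Example (b). Replace the central piece $g\chi_0$ by $g(0)\chi_0$; this changes $Ag_0$ by $O(r_0r^{-1}\log N)=O(B^{-2})$ in $\ell^1$. Finally take $\Theta=g(0)\asymp\log N$, so that $\theta_0=\chi_0$. The rest of the proof is unchanged.
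\end{proof}

We shall use Proposition \ref{depois} in the following way. Suppose that a variable depending on $u|_O$, and bounded by $O(N^2)$ on diagrams of size $n$, is uniformly integrable and has a centered limit law under $\Q^F$. Then the same holds under $\Pb$. In particular its expectation tends to $0$, so the constants $a_n$ may be replaced by expectations under $\Pb$.

\subsection{Central limit theorems at the diophantine points}

\begin{theorem}[Mesoscopic fluctuations]\label{meso}
Let $\beta>0$ and let $s$ be diophantine. There is a constant $C$ such that, if $\log^Cn\le\ell_n\le\sqrt n/\log^Cn$, then for every $\varphi\in C_c^\infty(\R)$ with integral zero, under $\Pb$,
$$\int\varphi(y)\,\widetilde\lambda(s\sqrt n+\ell_ny)\,dy\longrightarrow\mathcal N\Big(0,\,-\frac4{\beta\pi^2}\iint\varphi(y)\varphi(y')\log|y-y'|\,dy\,dy'\Big).$$
\end{theorem}
\begin{proof}
As $\lambda$ is linear between integers, the integral is $2\scal fu$ plus a constant, with
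$$f(x)=\int\varphi(y)\,(1-|s\sqrt n+\ell_ny-x|)_+\,dy.$$
This is an atom of sum zero. By dominated convergence, $\sigma^2(f)$ tends to $\frac1{2\beta\pi^2}\int_\R|\widehat\varphi(k)|^2|k|^{-1}dk$, which is a quarter of the stated variance. Apply Lemma \ref{dipole} with $v_n=1$.
\end{proof}

\begin{theorem}[Pointwise fluctuations]\label{point}
Let $\beta>0$, and let $s_1,\dots,s_k$ be diophantine points, not necessarily distinct. Suppose that $x_i=s_i\sqrt n+O(n^{1/2-\epsilon})$ for some $\epsilon>0$, and that $\log(1+|x_i-x_j|)/\log\sqrt n\to\alpha_{ij}$. Under $\Pb$, the vector $(\widetilde\lambda(x_i)/\sqrt{\log n})_{i\le k}$ converges in law to a centered gaussian vector with covariances
$$\frac2{\beta\pi^2}\,(1-\alpha_{ij}).$$
\end{theorem}
\begin{proof}
We may assume that the $x_i$ are integers. Take $r=\log^CN$, $r'=N/\log^CN$ and $f_i=\eta_{x_i,r}-\eta_{x_i,r'}$. Then
$$u(x_i)=\scal{\delta_{x_i}-\eta_{x_i,r}}u+\scal{f_i}u+\scal{\eta_{x_i,r'}}u.$$
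By \eqref{few}, the first term is a constant plus $o(\sqrt{\log n})$ in $L^1(\Q^F)$. So is the last term, by comparison with the average on $[4N,5N]$, where $u$ vanishes w.o.p. By \eqref{pot},
$$-\scal{f_i}{\mathsf a*f_j}=\frac1{\beta\pi^2}\log\frac{r'+|x_i-x_j|}{r+|x_i-x_j|}+O(1)=\frac{1-\alpha_{ij}+o(1)}{2\beta\pi^2}\log n.$$
We apply Lemma \ref{dipole} to the linear combinations of the $f_i$, with $v_n=\sqrt{\log n}$, and we recall that $\lambda=\Omega_N+2u$.
\end{proof}

\subsection{The center of the diagram at low temperature}
Lemma \ref{dipole}(2) shows that at the center, the scales above $\sqrt N$ contribute their usual variance for every $\beta$. For large $\beta$, the smaller scales contribute nothing at this order. The block argument below is adapted from \cite{DGT24}. Set $W=\lfloor\sqrt NM^{-100}\rfloor$ and $W'=W/B^7$.

\begin{lemma}[Flatness near the center]\label{flat}
There is an absolute constant $\beta_0$ such that, for $\beta\ge\beta_0$ and $F$ as in Lemma \ref{dipole}(2),
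$$\Q^F\big[|\lambda(x)-\lambda(y)|\big]\le C(\log N)^{1/3}\qquad\text{for all }|x|,|y|\le W'.$$
\end{lemma}
\begin{proof}
\emph{Step 1: stationarity.} In the good window $[-4r_0,4r_0]$, a translation with $q=-2p$ and $|q|\le W$ has $\eps_T=O(M^{-50})$. Apply Lemma \ref{basic}(3) on $[-3r_0,3r_0]$, and Lemma \ref{mix} to the core. They show that, under $\Q^F$, the laws of $\lambda$ and $\lambda(\cdot-q)$ on the core are within distance $O(M^{-18})$. In particular $\Q^F[\lambda(x)-\lambda(y)]=O(1)$ for $|x|,|y|\le W/2$. With \eqref{few}, this proves the required bound for such $x,y$ when $|x-y|\le B^2$.

\emph{Step 2: the cost of walls.} Fix an even level $a$ with $|a-\Omega_N(0)|\le3B$, and give each odd site of $[-W,W]$ the sign of $\lambda(x)-a$. A \emph{block} is a set of consecutive odd sites. An \emph{$m$-wall} consists of $2m$ adjacent blocks of equal size, with possibly one site omitted in the middle. One sign must occupy at least $3/4$ of each of the first $m$ blocks, and the other sign at least $3/4$ of each of the last $m$. Let $E$ be the event that prescribed disjoint walls occur, with parameters $m_i$ and prescribed signs. We claim that, with an absolute constant $c_0>0$,
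\begin{equation}\label{wall}\Q[E,\ \lambda\text{ rigid}]\le e^{CB^3}\prod_i(2m_i)^{-c_0\beta}.\end{equation}
Let $\nu$ be the law on paths on $[-W,W]$ with free ends and $|\omega-a|\le6B$, for the energy $\frac18\sum_{x<y}J(x-y)(\omega(x)-\omega(y))^2$. On paths with $|u|\le CB$, the interaction with the exterior, the field $w$ and the variation of $\Omega_N$ contribute $O(B^3)$ to the conditional energy under $\Q$. Together with the truncation used for Lemma \ref{basic}(2), this bounds the left side of \eqref{wall} by $e^{CB^3}\nu[E]$.

The law $\nu$ is invariant under $\omega\mapsto2a-\omega$. Take $\omega$ in $E$ and $\omega'$ in its mirror image, and set $d=\omega-\omega'$. In each block of a wall, $d$ is nonzero and has the sign of the block on at least half of the sites. Replacing $\omega,\omega'$ by $\omega\wedge\omega'$ and $\omega\vee\omega'$ lowers the total energy by
$$\frac14\sum_{x\ne y}J(x-y)\,d_+(x)\,d_-(y)\ge c_1\beta\sum_i\sum_{1\le j,j'\le m_i}\frac1{(j+j')^2}\ge2c_0\beta\sum_i\log2m_i,$$
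with $c_1$ absolute. The four functions theorem bounds $\nu[E]^2$ by the exponential of minus this quantity, and \eqref{wall} follows.

\emph{Step 3: impure blocks.} Let $n_0$ be a large absolute constant, and set
$$n_{k+1}=\lceil n_k^{3/2}\rceil,\qquad m_k=\lceil n_k^{1/4}\rceil,\qquad e_k=4\sum_{j<k}n_j^{-1/4}\le\tfrac1{10}.$$
A block of size $n_k$, or $k$-block, is \emph{pure} if its minority sign has proportion at most $e_k$. An impure $0$-block contains a $1$-wall.

An impure $(k+1)$-block contains either two disjoint impure $k$-blocks, or an $m_k$-wall made of $k$-blocks. Indeed, if the first case fails, all its impure $k$-blocks contain a common site. On each side of this site the $k$-blocks are pure, and they have the same sign because successive ones overlap. Tile both sides by $k$-blocks, starting from this site. If the two signs agreed, or if one side had fewer than $m_k$ tiles, the large block would be pure.

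By recursion, each impure $k$-block contains a family of disjoint walls taken from a deterministic list. Let $p_k$ be the sum over this list of the products in \eqref{wall}. Then
$$p_0\le2n_02^{-c_0\beta},\qquad p_{k+1}\le n_{k+1}^2p_k^2+2n_{k+1}m_k^{-c_0\beta}.$$
So $p_k\le n_k^{-7}$ for all $k$ once $\beta\ge\beta_0$. The probability that $\lambda$ is rigid and has $t$ disjoint impure $k$-blocks is at most $e^{CB^3}(CWp_k/t)^t$. Hence w.o.p., under $\Q$ and thus under $\Q^F$, for every level and every $k$ there are at most $B^4+Wn_k^{-5}$ such blocks.

\emph{Step 4: conclusion.} Let $B\le n_k\le W'$ and $|x|\le W'$. Consider the event that some $k$-block within distance $10\min(n_{k+1},W')$ of $x$ is impure for some level. By Step 1 we may average over the even translates of this event. Step 3 then bounds its $\Q^F$-probability by
$$CB\,(B^4+Wn_k^{-5})\,\frac{\min(n_{k+1},W')}W+O(M^{-18})\le CB^{-2}.$$
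Outside this event, a rigid $\lambda$ takes a single value on at least $4/5$ of each of these $k$-blocks. This value is the same for all of them. If $n_{k+1}\le W'$, it is also the median of $\lambda$ on the $(k+1)$-block starting at $x$.

Let $k_0$ be the first index with $n_{k_0}\ge B$, and chain these equalities over $k$. Except with probability $CB^{-2}\log\log N$, the $k_0$-blocks starting at $x$ and at $y$ have the same median. The distance from $\lambda(x)$ to this median is at most twice the mean of $|\lambda(x)-\lambda(\cdot)|$ on the block, which Step 1 controls. By rigidity, the exceptional event contributes $o(1)$.
\end{proof}

\begin{theorem}[Halving of the variance at the center]\label{center}
If $\beta\ge\beta_0$, then under $\Pb$,
$$\frac{\widetilde\lambda(0)}{\sqrt{\log n}}\longrightarrow\mathcal N\Big(0,\frac1{\beta\pi^2}\Big).$$
\end{theorem}
\begin{proof}
Take $r,r',f,F$ as in Lemma \ref{dipole}(2), and write
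$$u(0)=\scal{\delta_0-\eta_{0,W'}}u+\scal{\eta_{0,W'}-\eta_{0,r}}u+\scal fu+\scal{\eta_{0,r'}}u.$$
The first term is $o(\sqrt{\log n})$ in $L^1(\Q^F)$ by Lemma \ref{flat}. Up to constants, so are the second and the fourth, by \eqref{few}. Finally, \eqref{pot} gives
$$\sigma^2(f)=\frac{\log(r'/r)}{\beta\pi^2}+O(1)=\frac{1+o(1)}{4\beta\pi^2}\log n,$$
and we conclude as for Theorem \ref{point}.
\end{proof}

Since $\lambda(0)$ is twice the side of the Durfee square, Theorem \ref{center} is a central limit theorem for this side. By \cite{BS06}, the variance at the center is not halved when $\beta=2$. So the factor $\sqrt{2/\beta}$ suggested in \cite{Mel10} governs the local fluctuations almost everywhere for every $\beta$, whereas at the center its validity depends on $\beta$.

Several questions are left aside. We have not treated the other points where $\rho(s)$ is rational or a Liouville number, nor found the best value of $\beta_0$. Our statements are local, so they complement the global theorem of \cite{Mel10} and do not imply it. Finally, they are centered by the expectation. Our estimates place it within $O(\log^7n)$ of the limit shape, but they do not decide whether the difference is $o(\sqrt{\log n})$ at a diophantine point.

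\end{document}
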